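\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[left=3.3cm,right=3.3cm,top=4cm,bottom=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Sm}{\mathbb{S}^{m-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lebn}{\mathscr{L}^{n}}
\newcommand{\LL}{\operatorname{L}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
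\allowdisplaybreaks

\begin{document}
\title[Young measures and H-measures]{Young measures and H-measures\\ generated by the same sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize by Jensen-type inequalities the pairs of a generalized Young measure and an H-measure that are generated by one bounded sequence in $\LL^2$. For vector-valued sequences, lamination accounts for all pairs with frequencies in a given set of directions if and only if these directions are linearly independent.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of measures are commonly used to record why a weakly convergent sequence fails to converge strongly. The Young measure, in the generalized form of \cite{DPM,AlBo}, gives the limiting distribution of the values of the sequence, but says nothing about their arrangement in space. The H-measure of Tartar \cite{Tar90} and G\'erard \cite{Ger} gives the directions of the frequencies, but only sees quadratic quantities. Energies that combine a non-convex local term with a non-local quadratic one, as in micromagnetics or in multi-well linear elasticity, depend on both.

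Although the two objects carry different information, they cannot be prescribed independently. The problem of determining which pairs are generated by one and the same sequence goes back to Tartar, see \cite{Tar95} and \cite[Chapter~33]{Tar09}, where pairs constructed with Murat by repeated lamination are discussed. For characteristic functions of $N$ phases, it asks for the H-measures compatible with given volume fractions, and in this form it appears in the work of Kohn \cite{Kohn}. The case $N=2$ is solved there. For $N=3$, attainable families were found in \cite{SW}, and certain extremal H-measures carried by three linearly independent directions were characterized in \cite{PS}, using the Haar wavelet estimates of \cite{Mul} (see also \cite{LMM}). An object from which both measures can be read off was introduced in \cite{Rin}. To our knowledge, however, no necessary and sufficient condition for general pairs has been given.

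The situation is better understood if, instead of prescribing the H-measure, one imposes a linear differential constraint of constant rank. This amounts to prescribing, for each direction, a subspace that must contain the range of the H-measure. The resulting Young measures are dual to quasiconvex integrands by \cite{KP,FM}, and concentrations are included in \cite{FMP,KR}.

We have two aims. The first is to answer Tartar's question in all dimensions, with concentrations allowed both in the interior and on the boundary. The second is to decide for which sets of directions lamination produces all pairs.

Let $\MM$ be the space of continuous maps $M$ from $\Sn$ to the Hermitian $m\times m$ matrices with $M(-\xi)=\overline{M(\xi)}$, extended to be $0$-homogeneous. An \emph{integrand} is a continuous $f\colon\R^m\to\R$ with $|f|\leq c(1+|\cdot|^2)$, and we put $f^\infty(z)=\limsup_{t\to\infty,\,z'\to z}t^{-2}f(tz')$. We call $f$ \emph{$M$-quasiconvex} if
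\begin{equation}\label{qc}
f\Bigl(\int_{\T^n}w\dd x\Bigr)\leq\int_{\T^n}f(w)\dd x+\sum_{k\in\Z^n\setminus\{0\}}\hat w(k)^*M(k)\hat w(k)
\quad\text{for all }w\in\LL^2(\T^n,\R^m).
\end{equation}
Throughout, $\Omega\subset\R^n$ is bounded and open, with $\lebn(\partial\Omega)=0$. The remaining terminology is explained in Section~\ref{sec:prel}.

\begin{theorem}\label{main}
Let $\nu=((\nu_x),\lambda,(\nu_x^\infty))$ be a Young measure with barycentre $u$, let $\lambda=\lambda^a\lebn+\lambda^s$ with $\lambda^s\perp\lebn$, and let $\mu$ be an H-measure on $\overline\Omega\times\Sn$. There is a sequence in $\LL^2(\Omega,\R^m)$ that generates $(\nu,\mu)$ if and only if
\begin{equation}\label{mass}
\tr\mu(\,\cdot\times\Sn)=\langle\nu_x,|\cdot-u(x)|^2\rangle\lebn+\lambda
\end{equation}
and, writing $\mu=\lebn\otimes\mu_x^a+\lambda^s\otimes\mu_x^s$, we have for all $M\in\MM$ and all $M$-quasiconvex $f$
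\begin{align}
\langle\nu_x,f\rangle+\lambda^a(x)\langle\nu_x^\infty,f^\infty\rangle+\langle\mu^a_x,M\rangle&\geq f(u(x))&&\text{for $\lebn$-a.e. }x\in\Omega,\label{jreg}\\
\langle\nu_x^\infty,f^\infty\rangle+\langle\mu^s_x,M\rangle&\geq0&&\text{for $\lambda^s$-a.e. }x\in\overline\Omega.\label{jsing}
\end{align}
\end{theorem}

Like Morrey's quasiconvexity, condition \eqref{qc} is not pointwise. This is to be expected, since the H-measure detects whether a sequence is asymptotically curl-free, so that the problem contains the description of gradient Young measures. The pointwise counterpart of \eqref{qc} is the following. We call an integrand $f$ \emph{$M$-convex} if
\begin{equation}\label{mc}
\tfrac12D^2f+M(\xi)\geq0\quad\text{for all }\xi\in\Sn,
\end{equation}
as Hermitian matrices and in the sense of distributions. We will see that such integrands are dual to \emph{laminates}, by which we mean limits of iterated plane waves with arbitrary periodic profiles (Definition~\ref{deflam}).

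\begin{theorem}\label{dich}
Let $\Sigma=-\Sigma$ be a closed subset of $\Sn$.
\begin{enumerate}
\item[(a)] Suppose that $m=1$, or that $\Sigma\subset\{\pm\xi_1,\dots,\pm\xi_n\}$ for a basis $(\xi_i)$ of $\R^n$. For $\mu$ supported in $\overline\Omega\times\Sigma$, Theorem~\ref{main} holds with ``$M$-convex'' in place of ``$M$-quasiconvex''. If such a pair is generated, then $(\nu_x,\lambda^a(x)\nu_x^\infty,\mu_x^a)$ is a laminate for $\lebn$-a.e.\ $x$.
\item[(b)] In all other cases, some sequence bounded in $\LL^\infty$ generates a pair with $\mu$ supported in $\overline\Omega\times\Sigma$ such that \eqref{jreg} fails almost everywhere for an $M$-convex $f$. The triple in (a) then fails to be a laminate for $\lebn$-a.e.\ $x$.
\end{enumerate}
\end{theorem}

In particular, the pointwise criterion settles the problem for $n=1$. The earlier results closest to (a) are those of \cite{Mul,LMM,PS}, which concern H-measures whose mass in each direction is a real matrix of rank one. Here the masses may have any rank and any imaginary part. As for (b), \v{S}ver\'ak's example \cite{Sve} provides a non-laminate with three components and three coplanar directions. We use his idea of resonant waves, but with circular polarization, so that two components suffice for every linear dependence. No gradient constraint is imposed, so (b) has no bearing on Morrey's problem for $2\times2$ matrices.

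The sufficiency in Theorem~\ref{main} is proved by Hahn--Banach separation in the homogeneous case, as in \cite{KP}, followed by a gluing argument. For the latter we use the measure-theoretic technique of Kristensen and Rai\c{t}\u{a} \cite{KR}, in which the singular part is spread out before the homogeneous result is applied. Theorem~\ref{dich}(a) needs no wavelets. It rests on a monotonicity formula along directional Poisson semigroups, which also gives explicit necessary conditions for arbitrary H-measures.

Section~\ref{sec:prel} collects definitions and facts about multipliers and envelopes. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:lam} we prove Theorem~\ref{dich} and discuss three-phase mixtures, for which we obtain a closed formula when $n=1$.

\section{Preliminaries}\label{sec:prel}

\subsection{Young measures and H-measures}
Let $\E$ be the space of integrands $\Phi$ such that $t^{-2}\Phi(tz)$ converges uniformly for $|z|=1$ as $t\to\infty$, with the norm $\sup|\Phi|/(1+|\cdot|^2)$. Division by $1+|z|^2$ and the change of variables $z\mapsto z/(1+|z|)$ identify $\E$ with the space of continuous functions on the closed unit ball. Lipschitz functions on the ball are dense, and they correspond to integrands with $|D\Phi|\leq c(1+|\cdot|)$. Hence for $\Phi\in\E$ and $\delta>0$ there is $C_\delta$ with
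\begin{equation}\label{unif}
|\Phi(a)-\Phi(b)|\leq\delta(1+|a|^2)+C_\delta|a-b|^2\quad\text{for }a,b\in\R^m.
\end{equation}
An arbitrary integrand $f$, extended by $f^\infty$ to the boundary, corresponds to a bounded upper semicontinuous function on the closed ball. Thus
\begin{equation}\label{above}
\text{there are }\Phi_l\in\E\text{ with }\Phi_l\searrow f\text{ and }\Phi_l^\infty\searrow f^\infty\text{ pointwise.}
\end{equation}

A \emph{Young measure} is a triple $\nu=((\nu_x),\lambda,(\nu_x^\infty))$. Here $(\nu_x)_{x\in\Omega}$ is a weakly* measurable family of probability measures on $\R^m$ with $\int_\Omega\langle\nu_x,|\cdot|^2\rangle\dd x<\infty$, $\lambda$ is a finite positive measure on $\overline\Omega$, and $(\nu_x^\infty)_{x\in\overline\Omega}$ is a weakly* $\lambda$-measurable family of probability measures on $\Sm$. Its \emph{barycentre} is the map $u(x)=\langle\nu_x,\mathrm{id}\rangle$, which lies in $\LL^2(\Omega,\R^m)$.

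By an \emph{H-measure} we mean any finite Borel measure $\mu$ on $\overline\Omega\times\Sn$, or on $\Sn$, with positive semi-definite Hermitian values, whose image under $\xi\mapsto-\xi$ is $\overline\mu$. We write $\langle\mu,\varphi\otimes M\rangle=\int\varphi(x)\tr(M(\xi)\dd\mu)$, and similarly $\langle\mu,M\rangle$. Under \eqref{mass}, the disintegration in Theorem~\ref{main} exists, and $\mu_x^a$, $\mu_x^s$ are H-measures on $\Sn$.

We put $\hat v(\xi)=\int v(x)e^{-2\pi\ii x\cdot\xi}\dd x$, identify $\T^n$ with $\X=(0,1)^n$, and extend functions on $\Omega$ by zero. With the convention $M(0)=0$, define for $v\in\LL^2(\R^n,\R^m)$ and $w\in\LL^2(\T^n,\R^m)$
$$
Q_M(v)=\int_{\R^n}\hat v(\xi)^*M(\xi)\hat v(\xi)\dd\xi,\qquad P_M(w)=\sum_{k\in\Z^n}\hat w(k)^*M(k)\hat w(k).
$$

\begin{definition}
A sequence $(u_j)$ in $\LL^2(\Omega,\R^m)$ \emph{generates} $(\nu,\mu)$ if, for all real $\varphi\in\CC(\overline\Omega)$, all $\Phi\in\E$ and all $M\in\MM$,
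\begin{align*}
\int_\Omega\varphi\,\Phi(u_j)\dd x&\to\int_\Omega\varphi\langle\nu_x,\Phi\rangle\dd x+\int_{\overline\Omega}\varphi\langle\nu^\infty_x,\Phi^\infty\rangle\dd\lambda,\\
Q_M(\varphi(u_j-u))&\to\langle\mu,\varphi^2\otimes M\rangle.
\end{align*}
\end{definition}

The first condition implies that $u_j\rightharpoonup u$ in $\LL^2$. Every bounded sequence in $\LL^2$ has a subsequence that generates a pair \cite{AlBo,Tar90,Ger}.

\subsection{Fourier multipliers}
The next two lemmas are standard in the theory of H-measures. We include their proofs.

\begin{lemma}\label{pervswhole}
Let $v_j\rightharpoonup0$ in $\LL^2$, with supports in a fixed compact subset of $\X$. Then $Q_M(v_j)-P_M(v_j)\to0$ for all $M\in\MM$.
\end{lemma}

\begin{proof}
Take $\chi\in\CC_c(\X)$ equal to $1$ on the supports, and put $b_\theta(x)=\chi(x)e^{-2\pi\ii\theta\cdot x}$. The Fourier coefficients of $b_\theta v_j$ are $\hat v_j(k+\theta)$. Therefore
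$$
Q_M(v_j)=\int_\X\langle T_\theta(b_\theta v_j),b_\theta v_j\rangle_{\LL^2(\T^n)}\dd\theta,
$$
where $T_\theta$ is the periodic multiplier with symbol $M(k+\theta)$. For fixed $h\in\R^n$ we have $M(k+h)-M(k)\to0$ as $|k|\to\infty$. Hence $T_\theta-T_0$ is compact, and so is the commutator of $T_0$ with multiplication by $e^{2\pi\ii l\cdot x}$, $l\in\Z^n$. By uniform approximation, the commutator of $T_0$ with $b_\theta$ is compact too. For fixed $\theta$, the integrand is thus
$$
\langle T_0v_j,|b_\theta|^2v_j\rangle+o(1)=P_M(v_j)+o(1).
$$
The claim follows by dominated convergence.
\end{proof}

\begin{lemma}\label{patch}
Let $A_1,\dots,A_N\subset\R^n$ be disjoint, bounded and measurable, let $w_i\in\LL^2(\T^n,\R^m)$ have mean $z_i$, and put
$$
v_j(x)=\sum_i\mathbf 1_{A_i}(x)\bigl(w_i(jx)-z_i\bigr).
$$
Then $v_j\rightharpoonup0$ in $\LL^2$, and $Q_M(\varphi v_j)\to\sum_iP_M(w_i)\int_{A_i}\varphi^2\dd x$ for all bounded measurable real $\varphi$. If the sets lie in $\X$, then also $P_M(v_j)\to\sum_i|A_i|P_M(w_i)$.
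\end{lemma}

\begin{proof}
The maps $v_j$ depend continuously on the $w_i$ in $\LL^2$, uniformly in $j$, so we may assume that the $w_i$ are trigonometric polynomials. Weak convergence is then clear. For a finite sum over distinct frequencies $\kappa\in\R^n\setminus\{0\}$, with $a_\kappa\in\LL^2(\R^n,\mathbb C^m)$, we have
\begin{equation}\label{waves}
Q_M\Bigl(\sum_\kappa a_\kappa e^{2\pi\ii j\kappa\cdot x}\Bigr)\to\sum_\kappa\int_{\R^n}a_\kappa^*M(\kappa)a_\kappa\dd x.
\end{equation}
Indeed, the Fourier transform of the sum is $\sum\hat a_\kappa(\xi-j\kappa)$. The cross terms tend to zero, and the diagonal terms converge by dominated convergence, because $M(\xi+j\kappa)\to M(\kappa)$. We apply this with $a_k=\varphi\sum_i\mathbf 1_{A_i}\hat w_i(k)$. The proof for $P_M$ is the same, with Fourier series.
\end{proof}

\subsection{$M$-quasiconvex integrands}
For $w\in\LL^2(\T^n,\R^m)$, an integrand $f$ and $M\in\MM$, we write
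$$
\eps_w(f,M)=\int_{\T^n}f(w)\dd x+P_M(w).
$$

\begin{lemma}\label{super}
Let $A_1,\dots,A_N$ be a measurable partition of $\X$, let $w_i\in\LL^2(\T^n,\R^m)$ have mean $z_i$, and put $w=\sum_iz_i\mathbf 1_{A_i}$. Then there are maps $W_j$ with the same mean as $w$ such that
$$
\eps_{W_j}(\Phi,M)\to\sum_i|A_i|\,\eps_{w_i}(\Phi,M)+P_M(w)\quad\text{for all }\Phi\in\E,\ M\in\MM.
$$
\end{lemma}

\begin{proof}
Let $v_j$ be as in Lemma~\ref{patch}, let $c_j\to0$ be its mean, and put $W_j=w+v_j-c_j$. By \eqref{unif} and the Riemann--Lebesgue lemma, $\int\Phi(W_j)\to\sum_i|A_i|\int\Phi(w_i)$. Since $v_j\rightharpoonup0$, we have $P_M(W_j)=P_M(w)+P_M(v_j)+o(1)$, and Lemma~\ref{patch} applies.
\end{proof}

For $\Phi\in\E$ and $M\in\MM$ we define the envelope
$$
\Phi^M(z)=\inf\Bigl\{\eps_w(\Phi,M):\ w\in\LL^2(\T^n,\R^m),\ \int_{\T^n}w\dd x=z\Bigr\}\leq\Phi(z).
$$

\begin{lemma}\label{env}
Either $\Phi^M\equiv-\infty$, or $\Phi^M$ is an $M$-quasiconvex integrand.
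\end{lemma}

\begin{proof}
Write $g=\Phi^M$. Taking the infimum over the $w_i$ in Lemma~\ref{super}, we see that $g$ satisfies \eqref{qc} whenever $w$ takes finitely many values. For $w=z+(\mathbf 1_{\{x_1<t\}}-t)a$ with $a\in\R^m$ and $t\in(0,1)$, Parseval's identity gives
$$
P_M(w)=t(1-t)\,a\cdot Ba,\qquad\text{where }B=\re M(e_1).
$$
For these $w$, inequality \eqref{qc} says that $z\mapsto g(z)+z\cdot Bz$ is convex. A convex function $\R^m\to[-\infty,\infty)$ is either identically $-\infty$, or finite, continuous and bounded below by an affine function. In the latter case $g$ is an integrand, as $g\leq\Phi$. Both sides of \eqref{qc} are then continuous in $w\in\LL^2$, and we conclude by density.
\end{proof}

\section{Proof of main result}\label{sec:proof}

\subsection{Functional set-up}
A \emph{state} is a triple $p=(\nu^0,\nu^\infty,\mu)$, where $\nu^0$ is a finite positive measure on $\R^m$ with finite second moment, $\nu^\infty$ is a finite positive measure on $\Sm$, and $\mu$ is an H-measure on $\Sn$. For an integrand $f$ we put
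$$
p(f,M)=\langle\nu^0,f\rangle+\langle\nu^\infty,f^\infty\rangle+\langle\mu,M\rangle.
$$
This embeds the states in the dual of the separable Banach space $\E\times\MM$, and each $\eps_w$ is a state. By \eqref{above} and monotone convergence,
\begin{equation}\label{inf}
p(f,M)=\inf\{p(\Phi,M):\ \Phi\in\E,\ \Phi\geq f\}.
\end{equation}
To a pair $(\nu,\mu)$ satisfying \eqref{mass} we associate the states
$$
p_x=(\nu_x,\lambda^a(x)\nu_x^\infty,\mu_x^a),\qquad q_x=(0,\nu_x^\infty,\mu_x^s).
$$
Then \eqref{jreg} and \eqref{jsing} read $p_x(f,M)\geq f(u(x))$ and $q_x(f,M)\geq0$. We will also use the signed measures
$$
\pi_{\Phi,M}=p_x(\Phi,M)\lebn+q_x(\Phi,M)\lambda^s .
$$
Since every continuous function is a difference of two squares, $(u_j)$ generates $(\nu,\mu)$ if and only if
\begin{equation}\label{gen}
J(u_j;\varphi,\Phi,M):=\int_\Omega\varphi^2\Phi(u_j)\dd x+Q_M(\varphi(u_j-u))\to\int_{\overline\Omega}\varphi^2\dd\pi_{\Phi,M}
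\end{equation}
for all $\varphi\in\CC(\overline\Omega)$ and $(\Phi,M)\in\E\times\MM$.

\subsection{Localization}

\begin{lemma}\label{nec}
Every generated pair satisfies \eqref{mass}, \eqref{jreg} and \eqref{jsing}.
\end{lemma}

\begin{proof}
Let $(u_j)$ generate $(\nu,\mu)$ and put $v_j=u_j-u$. By Plancherel's theorem, $|v_j|^2\lebn$ converges weakly* to $\tr\mu(\,\cdot\times\Sn)$. Expanding the square gives \eqref{mass}.

Put $\nu_x=\delta_0$ and $p_x=(\delta_0,0,0)$ for $x\notin\Omega$, and let
$$
\sigma=\langle\nu_x,1+|\cdot|^2\rangle\lebn+\lambda
$$
be the local weak* limit of $(1+|u_j|^2)\lebn$. Let $f$ be $M$-quasiconvex and let $\Phi\in\E$ satisfy $\Phi\geq f$. Fix $z\in\R^m$, an open cube $R$ with $\lambda(\partial R)=0$, and $\chi\in\CC_c(R,[0,1])$. We rescale $R$ to $\X$ and apply \eqref{qc} to $z+\chi v_j$, whose mean tends to $z$. As $Q_M$ scales like a volume, Lemma~\ref{pervswhole} yields
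$$
\liminf_{j\to\infty}\Bigl(\int_R\Phi(z+\chi v_j)\dd x+Q_M(\chi v_j)\Bigr)\geq|R|f(z).
$$
By \eqref{unif},
$$
|\Phi(u_j)-\Phi(z+\chi v_j)|\leq\delta(1+|u_j|^2)+2C_\delta\bigl(|u-z|^2+(1-\chi)^2|v_j|^2\bigr).
$$
We let $j\to\infty$ and then $\chi\nearrow\mathbf 1_R$. None of the limit measures charges $\partial R$, so
\begin{equation}\label{cube}
\pi_{\Phi,M}(R)\geq|R|f(z)-\delta\sigma(R)-2C_\delta\int_R|u-z|^2\dd x.
\end{equation}

Now let such cubes, centred at $x$, shrink to $x$, and use the Besicovitch differentiation theorem. For $\lebn$-a.e.\ $x\in\Omega$ we take $z=u(x)$ and divide \eqref{cube} by $|R|$. Passing to the limit and then letting $\delta\searrow0$, we get $p_x(\Phi,M)\geq f(u(x))$. For $\lambda^s$-a.e.\ $x$ we take $z=0$ and divide by $\lambda^s(R)$. All absolutely continuous terms vanish in the limit, and we get $q_x(\Phi,M)\geq0$. It remains to let $\Phi$ run through the sequence in \eqref{above}.
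\end{proof}

\subsection{The Hahn--Banach argument}
For $z\in\R^m$, let $Y_z$ be the weak* closure in $(\E\times\MM)^*$ of the set of all $\eps_w$ such that $w\in\LL^2(\T^n,\R^m)$ has mean $z$. Fix a countable dense subset $\mathcal D$ of $\E\times\MM$, and let
$$
\mathcal F=\{(\Psi^N,N):\ (\Psi,N)\in\mathcal D,\ \Psi^N\not\equiv-\infty\}.
$$

\begin{lemma}\label{hb}
The set $Y_z$ is convex, and for a state $p$ the following are equivalent:
\begin{enumerate}
\item[(i)] $p\in Y_z$;
\item[(ii)] $p(f,M)\geq f(z)$ for all $M\in\MM$ and all $M$-quasiconvex $f$;
\item[(iii)] $p(f,M)\geq f(z)$ for all $(f,M)\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $z_i$ in Lemma~\ref{super} equal $z$, then $P_M(w)=0$. So $Y_z$ contains the convex combinations of the $\eps_w$ that define it, and is therefore convex. By the separation theorem, (i) is equivalent to
\begin{equation}\label{sep}
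p(\Phi,M)\geq\Phi^M(z)\quad\text{for all }(\Phi,M)\in\E\times\MM.
\end{equation}
If $f$ is $M$-quasiconvex and $\Phi\geq f$, then $\Phi^M\geq f$. Thus (i) implies (ii) by \eqref{inf}. By Lemma~\ref{env}, (ii) implies (iii).

Assume (iii). For $(\Psi,N)\in\mathcal D$ we then have $p(\Psi,N)\geq\Psi^N(z)$. This is trivial if $\Psi^N\equiv-\infty$, and otherwise it follows from $\Psi\geq\Psi^N$. Given $(\Phi,M)$ and $\delta>0$, choose $(\Psi,N)\in\mathcal D$ whose components are within distance $\delta$ of $\Phi+\delta(1+|\cdot|^2)$ and $M+\delta I$. Then $\Psi\geq\Phi$ and $N\geq M$, whence
$$
p(\Psi,N)\geq\Psi^N(z)\geq\Phi^M(z).
$$
Letting $\delta\searrow0$ gives \eqref{sep}.
\end{proof}

\subsection{Inhomogenization}
In this subsection, $(\nu,\mu)$ satisfies \eqref{mass}, \eqref{jreg} and \eqref{jsing}. We first absorb the singular part into the regular one.

\begin{lemma}\label{spread}
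For $h>0$ and $x\in\Omega$, define the state
$$
p_x^h=p_x+\int_{\overline\Omega}\frac{\mathbf 1_{B_h(y)}(x)}{|\Omega\cap B_h(y)|}\,q_y\dd\lambda^s(y).
$$
Then $p^h_x\in Y_{u(x)}$ for $\lebn$-a.e.\ $x$. For all $\varphi\in\CC(\overline\Omega)$ and $(\Phi,M)\in\E\times\MM$, the function $x\mapsto p_x^h(\Phi,M)$ is integrable, and
$$
\lim_{h\searrow0}\int_\Omega\varphi^2p_x^h(\Phi,M)\dd x=\int_{\overline\Omega}\varphi^2\dd\pi_{\Phi,M}.
$$
\end{lemma}

\begin{proof}
The denominator is continuous and positive on $\overline\Omega$, and $\tr\mu_y^s(\Sn)=1$ by \eqref{mass}, so $p_x^h$ is well defined. Since $\mathcal F$ is countable, \eqref{jreg} and \eqref{jsing} show that, for almost every $x$,
$$
p_x^h(f,M)\geq p_x(f,M)\geq f(u(x))\quad\text{for all }(f,M)\in\mathcal F.
$$
Lemma~\ref{hb} gives the first claim. The others follow from Fubini's theorem, because the average of $\varphi^2$ over $\Omega\cap B_h(y)$ tends to $\varphi(y)^2$ uniformly in $y\in\overline\Omega$.
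\end{proof}

\begin{lemma}\label{glue}
Let $\varphi_l\in\CC(\overline\Omega)$ and $(\Phi_l,M_l)\in\E\times\MM$ for $l=1,\dots,L$, and let $\delta>0$. Then there is $U\in\LL^2(\Omega,\R^m)$ with
$$
\Bigl|J(U;\varphi_l,\Phi_l,M_l)-\int_{\overline\Omega}\varphi_l^2\dd\pi_{\Phi_l,M_l}\Bigr|<\delta\quad\text{for }l=1,\dots,L.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{spread}, it suffices to fix $h$ and approximate the numbers $\int_\Omega\varphi_l^2p_x^h(\Phi_l,M_l)\dd x$. Consider the set
$$
\Gamma=\Bigl\{\Bigl(\int_{\T^n}w\dd x,\ \bigl(\eps_w(\Phi_l,M_l)\bigr)_l\Bigr):\ w\in\LL^2(\T^n,\R^m)\Bigr\}\subset\R^m\times\R^L.
$$
The map $F(x)=\bigl(u(x),(p_x^h(\Phi_l,M_l))_l\bigr)$ belongs to $\LL^2\times\LL^1$, and it takes values in $\overline\Gamma$ almost everywhere.

We claim that $F$ is a limit in $\LL^2\times\LL^1$ of simple maps with values in $\Gamma$. Indeed, let $(\gamma_i)$ be dense in $\Gamma$ and let $\tau>0$. Replace $F(x)$ by the first $\gamma_i$ within distance $\tau$, and then by $\gamma_1$ wherever this index exceeds $N$. The claim follows by dominated convergence as $N\to\infty$, followed by $\tau\searrow0$.

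Such a simple map is given by a partition $A_1,\dots,A_N$ of $\Omega$ and by periodic maps $w_i$ with means $z_i$. Put
$$
\tilde u=\sum_iz_i\mathbf 1_{A_i},\qquad U_j(x)=\sum_i\mathbf 1_{A_i}(x)w_i(jx).
$$
In the notation of Lemma~\ref{patch}, $U_j-u=v_j+(\tilde u-u)$ with $v_j\rightharpoonup0$. That lemma and the Riemann--Lebesgue lemma give
$$
\lim_{j\to\infty}J(U_j;\varphi_l,\Phi_l,M_l)=\sum_i\eps_{w_i}(\Phi_l,M_l)\int_{A_i}\varphi_l^2\dd x+Q_{M_l}(\varphi_l(\tilde u-u)).
$$
As the simple map approaches $F$, the sum tends to $\int_\Omega\varphi_l^2p_x^h(\Phi_l,M_l)\dd x$ and the last term tends to zero. We may therefore take $U=U_j$, for a sufficiently close simple map and a sufficiently large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Lemma~\ref{nec}. For sufficiency, take a dense sequence $(\varphi_l,\Phi_l,M_l)$ in $\CC(\overline\Omega)\times\E\times\MM$ whose first term is $(1,|\cdot|^2,0)$. Let $u_j$ be given by Lemma~\ref{glue} with $L=j$ and $\delta=1/j$. The first term of the sequence shows that $(u_j)$ is bounded in $\LL^2$. The functionals $J(u_j;\cdot)$ are therefore equicontinuous on bounded sets, and \eqref{gen} extends from the dense sequence to all $(\varphi,\Phi,M)$.
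\end{proof}

\begin{remark}
Suppose that $\lambda=0$ and that the $\nu_x$ are supported in a compact set $K$. Testing with $\operatorname{dist}^2(\cdot,K)$ shows that a measurable nearest point projection onto $K$ changes $u_j$ by a null sequence in $\LL^2$. The generating sequence can thus be chosen with values in $K$. In particular, Theorem~\ref{main} characterizes the H-measures of mixtures of any number of phases with prescribed volume fractions.
\end{remark}

\section{On the pairs obtained by lamination}\label{sec:lam}

\subsection{A monotonicity formula}
Every $M$-quasiconvex integrand is $M$-convex. To see this, note that \eqref{qc} is preserved under mollification of $f$. For smooth $f$, insert
\begin{equation}\label{small}
w=z+\delta\bigl(ae^{2\pi\ii k\cdot x}+\overline ae^{-2\pi\ii k\cdot x}\bigr),\qquad a\in\mathbb C^m,\ k\in\Z^n\setminus\{0\}.
\end{equation}
The terms of order $\delta^2$ give $a^*(D^2f(z)+2M(k))a\geq0$, and rational directions are dense.

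We now show that the converse holds after averaging the symbol. Let $\rho$ be a finite, positive, even measure on $\Sn$ that is not concentrated on a hyperplane. For $\xi\neq0$ define
$$
c(\xi)=\int_{\Sn}|\xi\cdot\eta|\dd\rho(\eta)>0,\qquad M_\rho(\xi)=\frac2{c(\xi)}\int_{\Sn}(\xi\cdot\eta)_+M(\eta)\dd\rho(\eta),
$$
and put $c(0)=0$. Then $M_\rho\in\MM$. Symbols of a similar quotient form arise from martingale transforms in \cite{BB}, and monotonicity along the heat flow is used to prove quasiconvexity in \cite{BP}.

\begin{proposition}\label{flow}
If $f$ is $M$-convex, then $f$ is $M_\rho$-quasiconvex.
\end{proposition}

\begin{proof}
By mollification and density, we may assume that $f$ is smooth and that $w$ is a real trigonometric polynomial. Fix $\eta\in\Sn$, and let $|D_\eta|$ be the multiplier with symbol $|k\cdot\eta|$. We claim that
\begin{equation}\label{key}
\int_{\T^n}Df(w)\cdot|D_\eta|w\dd x\geq-4\sum_k(k\cdot\eta)_+\,\hat w(k)^*M(\eta)\hat w(k).
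\end{equation}
For $y\geq0$ put
$$
W(x,y)=\sum_k\hat w(k)e^{2\pi\ii k\cdot x-2\pi|k\cdot\eta|y},\qquad I(y)=\int_{\T^n}f(W(x,y))\dd x.
$$
With $\partial_\eta=\eta\cdot\nabla_x$, we have $(\partial_\eta^2+\partial_y^2)W=0$ and
$$
Z:=-\partial_yW-\ii\partial_\eta W=4\pi\sum_k(k\cdot\eta)_+\hat w(k)e^{2\pi\ii k\cdot x-2\pi|k\cdot\eta|y}.
$$
Since $D^2f$ is real and symmetric, $(\partial_\eta^2+\partial_y^2)f(W)=Z^*D^2f(W)Z$. We integrate over $\T^n$ and use \eqref{mc} and Parseval's identity to get
$$
I''(y)\geq-2\int_{\T^n}Z^*M(\eta)Z\dd x=-32\pi^2\sum_k(k\cdot\eta)_+^2e^{-4\pi|k\cdot\eta|y}\,\hat w(k)^*M(\eta)\hat w(k).
$$
Now $I'(y)\to0$ as $y\to\infty$, while $-I'(0)$ is $2\pi$ times the left-hand side of \eqref{key}. Integration over $y\in(0,\infty)$ proves \eqref{key}.

Next, let $w_t=\sum_ke^{-tc(k)}\hat w(k)e^{2\pi\ii k\cdot x}$, so that $\partial_tw_t=-\int|D_\eta|w_t\dd\rho(\eta)$. Applying \eqref{key} to $w_t$ and integrating with respect to $\rho$, we obtain
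$$
-\frac{\mathrm d}{\mathrm dt}\int_{\T^n}f(w_t)\dd x\geq-2\sum_{k\neq0}c(k)e^{-2tc(k)}\hat w(k)^*M_\rho(k)\hat w(k)=\frac{\mathrm d}{\mathrm dt}P_{M_\rho}(w_t).
$$
Thus $t\mapsto\eps_{w_t}(f,M_\rho)$ is non-increasing. Its limit as $t\to\infty$ is $f(\int w)$, and this proves \eqref{qc} for $M_\rho$.
\end{proof}

For $n=1$ we have $M_\rho=M$, so the two notions of convexity coincide.

\subsection{Laminates}
For $\xi\in\Sn$ and $w\in\LL^2(\T^1,\R^m)$ with mean zero, the H-measure of the plane wave with profile $w$ and direction $\xi$ is
$$
\mu_{w,\xi}=A\,\delta_\xi+\overline A\,\delta_{-\xi},\qquad A=\sum_{k\geq1}\hat w(k)\hat w(k)^*.
$$

\begin{definition}\label{deflam}
Let $(\nu^0,0,\mu)$ be a state with $\nu^0\geq\theta\delta_y$, where $\theta>0$. Let $\xi\in\Sn$, and let $w\colon\T^1\to\R^m$ be a simple map with mean zero. A \emph{splitting} replaces this state by
$$
\bigl(\nu^0-\theta\delta_y+\theta(y+w)_\#\mathscr L^1,\ 0,\ \mu+\theta\mu_{w,\xi}\bigr).
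$$
Let $L_z$ be the weak* closure of the set of states obtained from $(\delta_z,0,0)$ by finitely many splittings. Its elements are the \emph{laminates} with barycentre $z$.
\end{definition}

Two-valued profiles give the usual sequential laminates, whose H-measures are real. General profiles are needed to produce imaginary parts.

\begin{lemma}\label{lamdual}
A state $p$ lies in $L_z$ if and only if $p(f,M)\geq f(z)$ for all $M\in\MM$ and all $M$-convex $f$. In particular, $L_z\subset Y_z$.
\end{lemma}

\begin{proof}
Let $f$ be $M$-convex. Proposition~\ref{flow} in dimension one, for the symbol $\pm1\mapsto M(\pm\xi)$, gives
\begin{equation}\label{plane}
f(y)\leq\int_{\T^1}f(y+w)\dd t+\langle\mu_{w,\xi},M\rangle.
\end{equation}
So a splitting does not decrease $p(f,M)$. Consequently $p(\Phi,M)\geq f(z)$ for all $p\in L_z$ and all $\Phi\in\E$ with $\Phi\geq f$. Necessity follows from \eqref{inf}.

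For sufficiency, note that $L_z$ is convex, because portions of $\delta_z$ can be split independently. Given $(\Phi,M)\in\E\times\MM$, put
$$
g(y)=\inf\{q(\Phi,M):\ q\in L_y\}\leq\Phi(y).
$$
By splitting $\delta_y$ once and then laminating each new atom, we see that $g$ satisfies \eqref{plane} for all simple $w$. As in the proof of Lemma~\ref{env}, either $g\equiv-\infty$, or $g$ is an integrand satisfying \eqref{plane} for all mean zero $w\in\LL^2$. In the second case we mollify $g$ and test with the one-dimensional version of \eqref{small}. This shows that $g$ is $M$-convex, whence $p(\Phi,M)\geq p(g,M)\geq g(z)$. In both cases $p(\Phi,M)\geq g(z)$, and the separation theorem gives $p\in L_z$.

The last assertion follows from Lemma~\ref{hb}, since $M$-quasiconvex integrands are $M$-convex.
\end{proof}

\begin{remark}
Define the averaged H-measure $\mu_\rho$ by $\langle\mu_\rho,M\rangle=\langle\mu,M_\rho\rangle$. Proposition~\ref{flow} and Lemmas~\ref{hb} and~\ref{lamdual} give, without any assumption on the support of $\mu$,
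$$
(\nu^0,\nu^\infty,\mu)\in L_z\ \Longrightarrow\ (\nu^0,\nu^\infty,\mu)\in Y_z\ \Longrightarrow\ (\nu^0,\nu^\infty,\mu_\rho)\in L_z\text{ for every }\rho.
$$
\end{remark}

\begin{proof}[Proof of Theorem~\ref{dich}(a)]
Since $M$-quasiconvex integrands are $M$-convex, the modified conditions are sufficient. Conversely, let the pair be generated and let $f$ be $M$-convex. It suffices to find $M'\in\MM$ such that $f$ is $M'$-quasiconvex and $M'\leq M$ on $\Sigma$. Indeed, \eqref{jreg} and \eqref{jsing} for $(f,M')$ then imply the same inequalities for $(f,M)$. Moreover, $p_x\in Y_{u(x)}$ almost everywhere by Lemma~\ref{hb}, and the same comparison together with Lemma~\ref{lamdual} gives $p_x\in L_{u(x)}$ almost everywhere.

If $m=1$, take the constant $M'=\min M$. Then $f(z)+M'z^2$ is convex, and \eqref{qc} is Jensen's inequality.

Otherwise, choose unit vectors $\eta_i$ with $\eta_i\cdot\xi_i>0$ and $\eta_i\cdot\xi_l=0$ for $l\neq i$. Let $G$ be the invertible linear map with $G\eta_i=\xi_i$, and put
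$$
N(\eta)=M(G\eta),\qquad\rho=\sum_{i=1}^n(\delta_{\eta_i}+\delta_{-\eta_i}).
$$
As $N$ has the same range as $M$, the integrand $f$ is $N$-convex. By Proposition~\ref{flow}, it is $N_\rho$-quasiconvex. Finally, $N_\rho(\pm\xi_i)=N(\pm\eta_i)=M(\pm\xi_i)$, so we can take $M'=N_\rho$.
\end{proof}

For $m=1$, the convexity of $f(z)+(\min M)z^2$ also shows that \eqref{jreg} and \eqref{jsing} follow from \eqref{mass}. For scalar sequences, \eqref{mass} is therefore the only condition, in agreement with the two-phase result of \cite{Kohn}.

\begin{proof}[Proof of Theorem~\ref{dich}(b)]
We may assume that $m=2$. For larger $m$, add zero components to the sequence, let $f$ be independent of them, and extend $M$ by zero.

Choose one vector from each antipodal pair in $\Sigma$. By assumption, the chosen vectors are linearly dependent. After changing signs, we find pairwise non-parallel $\xi_1,\dots,\xi_d\in\Sigma$ and positive multiples $\kappa_l$ of the $\xi_l$ with $\kappa_1+\dots+\kappa_d=0$. Necessarily $d\geq3$. Identify the target $\R^2$ with $\mathbb C$ and put
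$$
u_j(x)=\sum_{l=1}^de^{2\pi\ii j\kappa_l\cdot x}.
$$
Then $|u_j|\leq d$ and $u_j\rightharpoonup0$. A subsequence generates a pair with $\lambda=0$ and with $\nu_x$ supported in $\{|z|\leq d\}$.

The weak limit of $u_j^d$ is the number of tuples $(l_1,\dots,l_d)$ with $\kappa_{l_1}+\dots+\kappa_{l_d}=0$. These include all permutations of $(1,\dots,d)$, so
\begin{equation}\label{res}
\langle\nu_x,\re z^d\rangle\geq d!\quad\text{almost everywhere}.
\end{equation}
Let $\zeta=(1,-\ii)^{\mathsf T}/\sqrt2$ and $\Pi=\zeta\zeta^*$. Then $\zeta,\overline\zeta$ is an orthonormal basis of $\mathbb C^2$, and $(\cos t,\sin t)^{\mathsf T}=(\zeta e^{\ii t}+\overline\zeta e^{-\ii t})/\sqrt2$. By \eqref{waves},
$$
\mu_x^a=\frac12\sum_{l=1}^d\bigl(\Pi\,\delta_{\xi_l}+\overline\Pi\,\delta_{-\xi_l}\bigr),
$$
which is supported in $\Sigma$.

Take $\chi\in\CC_c^\infty(\R^2)$ with $\chi=1$ on $\{|z|\leq d\}$, and put
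$$
f(z)=-\chi(z)\re z^d+C(|z|-d)_+^2.
$$
The gradient of $f$ is Lipschitz. Moreover, $f$ is harmonic for $|z|<d$, while $\Delta(|z|-d)^2\geq2$ for $|z|>d$. Hence we can fix $C$ so large that $\zeta^*D^2f\,\zeta=\frac12\Delta f\geq0$ almost everywhere. Choose $B\geq1$ with $\|D^2f\|\leq2B$ in operator norm, and let $K=B+B^2$. For $a=\alpha\zeta+\beta\overline\zeta$ we have
$$
\tfrac12a^*D^2f\,a\geq-2B|\alpha||\beta|-B|\beta|^2\geq-|\alpha|^2-K|\beta|^2.
$$
Thus $\frac12D^2f+\Pi+K\overline\Pi\geq0$, and the complex conjugate inequality holds as well.

Let $b\in\CC(\Sn,[0,1])$ satisfy $b(\xi_l)=1$ for all $l$ and $b(\xi)b(-\xi)=0$ for all $\xi$, and put
$$
M(\xi)=KI-(K-1)\bigl(b(\xi)\Pi+b(-\xi)\overline\Pi\bigr).
$$
Then $M\in\MM$, and each $M(\xi)$ dominates $\Pi+K\overline\Pi$ or its conjugate. So $f$ is $M$-convex. On the other hand, $\langle\mu_x^a,M\rangle=d$, and \eqref{res} gives
$$
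\langle\nu_x,f\rangle+\langle\mu_x^a,M\rangle\leq-d!+d<0=f(0).
$$
By Lemma~\ref{lamdual}, the state $(\nu_x,0,\mu_x^a)$ is not a laminate.
\end{proof}

\subsection{Three phases}
We end with two illustrations. The first is the explicit solution of the three-phase problem for $n=1$. Let $K=\{e_1,e_2,0\}\subset\R^2$. For $z=(\theta_1,\theta_2)$ in the convex hull of $K$, put $\theta_3=1-\theta_1-\theta_2$ and
$$
g(z)=\frac1{4\pi^2}\sum_{i=1}^3\sum_{k\geq1}\frac{\sin2\pi k\theta_i}{k^2}.
$$
Up to normalization, $-g$ is the surface tension of lozenge tilings. The Monge--Amp\`ere equation that we verify below is known in that context \cite{KOS}.

\begin{proposition}
Let $n=1$ and $\nu^0=\theta_1\delta_{e_1}+\theta_2\delta_{e_2}+\theta_3\delta_0$, with all $\theta_i>0$. Let $\mu=A\delta_1+\overline A\delta_{-1}$ be an H-measure. Then $(\nu^0,0,\mu)\in Y_z$ if and only if
$$
2\re A=\operatorname{diag}(\theta_1,\theta_2)-z\otimes z\qquad\text{and}\qquad|\im A_{12}|\leq g(z).
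$$
\end{proposition}

\begin{proof}
Suppose that $(\nu^0,0,\mu)\in Y_z$. The first condition follows by testing with $f(y)=-y\cdot By$ and $M\equiv B$, for all real symmetric $B$.

For the second, note that $g$ is continuous on the closed triangle, vanishes on $K$, and is smooth in the interior. The second derivative of $\sum_kk^{-2}\sin kt$ on $(0,2\pi)$ is $-\frac12\cot\frac t2$. So, with $c_i=\cot\pi\theta_i$,
$$
-D^2g=\frac12\begin{pmatrix}c_1+c_3&c_3\\c_3&c_2+c_3\end{pmatrix}.
$$
The numbers $\pi\theta_i$ are the angles of a triangle, whence $c_1+c_3>0$ and $c_1c_2+c_1c_3+c_2c_3=1$. Thus $-D^2g$ is positive definite with determinant $\frac14$. It follows that $f=-g$ satisfies \eqref{mc} in the open triangle for both symbols determined by
$$
M(1)=\pm\frac\ii4\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\text{for which }\langle\mu,M\rangle=\pm\im A_{12}.
$$

Let $w\colon\T^1\to K$ take each value on a set of positive measure. Its Fej\'er means, and their Poisson extensions, take values in the open triangle. The proof of Proposition~\ref{flow} therefore applies to the Fej\'er means, and in the limit it gives
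\begin{equation}\label{lob}
P_M(w)\geq-g\Bigl(\int_{\T^1}w\dd t\Bigr).
\end{equation}
By the definition of $Y_z$, there are $w_j$ with mean $z$ such that $\operatorname{dist}(w_j,K)\to0$ in $\LL^2$ and $P_M(w_j)\to\langle\mu,M\rangle$. Applying \eqref{lob} to their nearest point projections onto $K$ and passing to the limit, we obtain $|\im A_{12}|\leq g(z)$.

Conversely, let $w=(\mathbf 1_{[0,\theta_1)},\mathbf 1_{[\theta_1,\theta_1+\theta_2)})$. For $k\geq1$,
$$
\im\bigl(\hat w_1(k)\overline{\hat w_2(k)}\bigr)=\frac{\im\bigl[(e^{2\pi\ii k\theta_1}-1)(1-e^{2\pi\ii k\theta_2})\bigr]}{4\pi^2k^2}=\frac{\sum_i\sin2\pi k\theta_i}{4\pi^2k^2}.
$$
So $\eps_w$ realizes $\im A_{12}=g(z)$, and the reflected map $w(-\,\cdot)$ realizes $-g(z)$. The convexity of $Y_z$ gives all intermediate values.
\end{proof}

For $n\geq2$, lamination is incomplete already for three phases. Let $a$ be the $1$-periodic function that equals $2$ on $(0,\frac13)$ and $-1$ on $(\frac13,1)$. The map
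$$
w(x)=\bigl(a(x_1)+a(x_2),\ a(x_1)a(x_2)\bigr)
$$
has mean zero and takes only the values $(4,4)$, $(1,-2)$ and $(-2,1)$. Consider $f(z)=(1-z_1)_+(1-z_2)_+$, a separately convex function of the type used in \cite{Tar93}. It vanishes at these three points, and $f(0)=1$. The diagonal entries of $D^2f$ are positive measures, and its off-diagonal entry is a function with values in $[0,1]$. Hence $f$ is $M$-convex for $M=\frac12\operatorname{diag}(\tau,1/\tau)$, whenever $\tau\in\CC(\Sn)$ is even and positive.

The Fourier coefficients of $w_1$ are supported on the first two coordinate axes, and those of $w_2$ vanish there. Fix $\delta\in(0,1)$. Let $\tau$ take values in $[\delta,1/\delta]$, equal $\delta$ at $\pm e_1$ and $\pm e_2$, and tend pointwise to $1/\delta$ elsewhere. Then $\eps_w(f,M)\to\frac\delta2\|w\|_{\LL^2}^2$, which is less than $f(0)$ for small $\delta$. By Lemma~\ref{lamdual}, $\eps_w\in Y_0\setminus L_0$.

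\begin{thebibliography}{99}

\bibitem{AlBo} J.-J.~Alibert and G.~Bouchitt\'e, \emph{Non-uniform integrability and generalized Young measures}, J. Convex Anal. \textbf{4} (1997), 129--147.

\bibitem{BB} R.~Ba\~nuelos and K.~Bogdan, \emph{L\'evy processes and Fourier multipliers}, J. Funct. Anal. \textbf{250} (2007), 197--213.

\bibitem{BP} G.~Bruno and F.~Pasqualotto, \emph{Quasiconvexity for the Dacorogna--Marcellini energy}, arXiv:2608.06367.

\bibitem{DPM} R.~J.~DiPerna and A.~J.~Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. \textbf{108} (1987), 667--689.

\bibitem{FM} I.~Fonseca and S.~M\"uller, \emph{$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. \textbf{30} (1999), 1355--1390.

\bibitem{FMP} I.~Fonseca, S.~M\"uller and P.~Pedregal, \emph{Analysis of concentration and oscillation effects generated by gradients}, SIAM J. Math. Anal. \textbf{29} (1998), 736--756.

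\bibitem{Ger} P.~G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem{KOS} R.~Kenyon, A.~Okounkov and S.~Sheffield, \emph{Dimers and amoebae}, Ann. of Math. \textbf{163} (2006), 1019--1056.

\bibitem{KP} D.~Kinderlehrer and P.~Pedregal, \emph{Characterizations of Young measures generated by gradients}, Arch. Ration. Mech. Anal. \textbf{115} (1991), 329--365.

\bibitem{Kohn} R.~V.~Kohn, \emph{The relaxation of a double-well energy}, Contin. Mech. Thermodyn. \textbf{3} (1991), 193--236.

\bibitem{KR} J.~Kristensen and B.~Rai\c{t}\u{a}, \emph{Oscillation and concentration in sequences of PDE constrained measures}, Arch. Ration. Mech. Anal. \textbf{246} (2022), 823--875.

\bibitem{LMM} J.~Lee, P.~F.~X.~M\"uller and S.~M\"uller, \emph{Compensated compactness, separately convex functions and interpolatory estimates between Riesz transforms and Haar projections}, Comm. Partial Differential Equations \textbf{36} (2011), 547--601.

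\bibitem{Mul} S.~M\"uller, \emph{Rank-one convexity implies quasiconvexity on diagonal matrices}, Int. Math. Res. Not. (1999), no.~20, 1087--1095.

\bibitem{PS} M.~Palombaro and V.~P.~Smyshlyaev, \emph{Relaxation of three solenoidal wells and characterization of extremal three-phase H-measures}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 775--822.

\bibitem{Rin} F.~Rindler, \emph{Directional oscillations, concentrations, and compensated compactness via microlocal compactness forms}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 1--63.

\bibitem{SW} V.~P.~Smyshlyaev and J.~R.~Willis, \emph{On the relaxation of a three-well energy}, Proc. R. Soc. Lond. A \textbf{455} (1999), 779--814.

\bibitem{Sve} V.~\v{S}ver\'ak, \emph{Rank-one convexity does not imply quasiconvexity}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{120} (1992), 185--189.

\bibitem{Tar90} L.~Tartar, \emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 193--230.

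\bibitem{Tar93} L.~Tartar, \emph{Some remarks on separately convex functions}, in: Microstructure and Phase Transition, IMA Vol. Math. Appl. \textbf{54}, Springer, 1993, 191--204.

\bibitem{Tar95} L.~Tartar, \emph{Beyond Young measures}, Meccanica \textbf{30} (1995), 505--526.

\bibitem{Tar09} L.~Tartar, \emph{The General Theory of Homogenization. A Personalized Introduction}, Lect. Notes Unione Mat. Ital. \textbf{7}, Springer, 2009.

\end{thebibliography}
\end{document}
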